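\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Parametric S-matrix fluctuations in all ten symmetry classes of chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how the S-matrix of a chaotic cavity decorrelates under an external perturbation, in all ten symmetry classes. In the circular model of the cavity we derive one non-perturbative formula, valid for any number of channels, any tunnel barriers and any topological index. It contains Mac\^edo's orthogonal and unitary autocorrelators as limiting cases. In the seven chiral and superconducting classes, at zero energy, it gives new universal functions for amplitudes and for cross sections. For ideal contacts in classes D and C these are double integrals of elementary functions.
\end{abstract}
\maketitle

The scattering matrix of a chaotic cavity is an erratic function of any parameter that changes the cavity, such as a gate voltage or the position of a wall. Its correlations are measured in microwave resonators and quantum dots, and they depend on little more than the symmetry of the system and its coupling to the leads \cite{review}.

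Random matrix theory describes them in two ways. One may draw the Hamiltonian of the interaction region from a Gaussian ensemble and average by supersymmetry \cite{vwz}. One may also describe that region by a large matrix from a circular ensemble, most of whose channels are closed by a mirror \cite{stub}.

Following the work of Simons and Altshuler on closed systems \cite{sa}, Mac\^edo \cite{macedo} took the first route. He found the parametric autocorrelator of two S-matrix elements for many weakly coupled channels, with orthogonal or unitary symmetry. Later work on parametric correlations treated general couplings, symmetry crossovers and the time domain \cite{later,gorin}. To our knowledge, all non-perturbative results for the autocorrelator concern the three Dyson classes and crossovers between them.

There are seven further classes, realized at zero energy in chiral and superconducting systems \cite{az,rmp}. For these, the distribution of $S$ at one parameter value \cite{fixed}, the time delays \cite{delay} and some parametric level correlations \cite{levels} are known. The joint statistics of $S$ at a finite parameter separation are the subject of this work.

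More precisely, we obtain the autocorrelator in all ten classes for arbitrary contacts. In the seven additional classes the same formula gives the parametric correlations of cross sections and of the thermal conductance. We use the circular model, in which the perturbation is a Brownian motion of the cavity.

The method is to close the leads with a second, random mirror and to recover $S$ from the spectral determinant of the closed system. Several ingredients are borrowed. The determinant factorization is that of Hua and Neretin \cite{neretin}. The spherical expansion of determinants comes from harmonic analysis on large symmetric spaces \cite{olsh,cosine}, and its use for parametric correlations from Ha and from Lesage, Pasquier and Serban \cite{ha}. Finite-rank perturbations of closed systems were studied in Ref.~\cite{smol} and related to open channels in Ref.~\cite{gorin}.

The problem is set up as follows. The allowed S-matrices form a connected component ${\cal X}$ of the unitary matrices listed in Table~\ref{tab}. The component is selected by the topological invariant, which is a determinant, a Pfaffian or a signature. Under the changes of channel basis that preserve it, ${\cal X}$ is a compact symmetric space of rank $r\ge1$. We write $\theta=\beta/2$, where $\beta$ is the level repulsion exponent.

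\begin{table}[b]
\caption{The ten classes. The signature is $(r+\nu,r)$ or $(r,r+\nu)$ in the three Hermitian cases. In classes D and DIII, $\nu=0$ or $1$. Elsewhere $\nu=0$.}
\label{tab}
\begin{tabular}{llcccc}
\hline
Class & Unitary $S$ & Size & $\beta$ & $a$ & $b$\\ \hline
AI & complex, $S^T=S$ & $r$ & 1 & & 0\\
A & complex & $r$ & 2 & & 0\\
AII & complex, $S^T=-S$ & $2r$ & 4 & & 0\\ \hline
BDI & real, $S^\dagger=S$ & $2r+\nu$ & 1 & $\frac{\nu-1}{2}$ & $-\frac12$\\
AIII & complex, $S^\dagger=S$ & $2r+\nu$ & 2 & $\nu$ & 0\\
CII & quaternion, $S^\dagger=S$ & $2r+\nu$ & 4 & $2\nu+1$ & 1\\
D & real & $2r+\nu$ & 2 & $\nu-\frac12$ & $-\frac12$\\
C & quaternion & $r$ & 2 & $\frac12$ & $\frac12$\\
DIII & real, $S^\dagger=-S$ & $4r+2\nu$ & 4 & $2\nu$ & 0\\
CI & quaternion, $S^\dagger=-S$ & $r$ & 1 & 0 & 0\\ \hline
\end{tabular}
\end{table}

The relative position of $X,Y\in{\cal X}$ is given by $r$ angles $\phi_j$. Apart from a fixed degeneracy and some eigenvalues pinned at 1, the spectrum of $YX^\dagger$ is $\{e^{i\phi_j}\}$ in the Dyson classes and $\{e^{\pm i\phi_j}\}$ in the others. With $s=1+\theta(r-1)$ we put
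\begin{equation}
\begin{array}{lll}
x_j=1-e^{i\phi_j}, & h=s & \text{(Dyson)},\\
x_j=\sin^2(\phi_j/2),\ & h=2s+a+b\ & \text{(others)}.
\end{array}
\end{equation}
In the second case, for uniformly distributed $Y$, the $x_j$ have the Jacobi density
\begin{equation}
P(x)\propto\prod_{i<j}|x_i-x_j|^\beta\prod_j x_j^a(1-x_j)^b .
\label{jacobi}
\end{equation}

To build the cavity, fix a matrix $\Sigma$ of the same class, with $\nu=0$, from a space of rank $N-r$. Let ${\cal X}_N$ be the component of rank $N$ that contains ${\cal X}\oplus\Sigma$. The cavity is a uniformly distributed matrix ${\cal U}=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ in ${\cal X}_N$. Closing its second block of channels gives
\begin{equation}
S_0=A-B(\Sigma+D)^{-1}C .
\end{equation}
This matrix is unitary and inherits the symmetry of ${\cal U}$. It lies in ${\cal X}$ and, by invariance, is uniform there.

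The contacts have a reflection matrix $\gamma$, with $\|\gamma\|<1$ and the linear symmetry of the class. The observed S-matrix is $S=g(S_0)$, where
\begin{equation}
g(X)=\gamma+\sqrt{1-\gamma\gamma^\dagger}\,X(1+\gamma^\dagger X)^{-1}\sqrt{1-\gamma^\dagger\gamma}.
\end{equation}
The transmission probabilities $T_k$ are the eigenvalues of $1-\gamma\gamma^\dagger$.

The perturbed cavity ${\cal U}'$, with S-matrix $S'$, is obtained from ${\cal U}$ by Brownian motion on ${\cal X}_N$ for a time $\tau$. The generator is the Laplacian, normalized so that its radial part starts with $\sum_j\partial^2/\partial\phi_j^2$. This is the circular counterpart of adding $UV$ to a Hamiltonian, with $V$ Gaussian and $\tau\propto U^2$. We take $N\to\infty$ at fixed $y$, where
\begin{equation}
y^2=\theta N^2\tau/4\ \ \text{(Dyson)},\qquad y^2=\theta N^2\tau\ \ \text{(others)}.
\end{equation}
In both cases $y=(\pi/2)U(\beta C_0)^{1/2}$, as in Ref.~\cite{macedo}, where $C_0$ is the mean square level velocity in units of the level spacing.

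Observables are classified by spherical harmonics. Each partition $\lambda$ with at most $r$ rows labels an irreducible space ${\cal H}_\lambda$ of functions on ${\cal X}$, of dimension $d_\lambda$. Its reproducing kernel is $d_\lambda\Omega_\lambda(X,Y)$, with $\Omega_\lambda(X,X)=1$. In the Dyson classes $\Omega_\lambda$ is a Jack polynomial in the $e^{i\phi_j}$, and ${\cal H}_\lambda$ consists of holomorphic polynomials. In the other classes $\Omega_\lambda$ is a multivariate Jacobi polynomial in the $x_j$, and the polynomials of degree $k$ in the entries of $S$ lie in $\bigoplus_{|\lambda|\le k}{\cal H}_\lambda$.

Give the box $(i,j)$ of $\lambda$ the content $c=j-1-\theta(i-1)$, and define
\begin{equation}
[\sigma]_\lambda=\prod_{\lambda}(\sigma+c),\qquad
\xi_\lambda=\frac{(-1)^{|\lambda|+1}}{[h]_\lambda}\,{\prod_\lambda}'\,c .
\label{xi}
\end{equation}
The prime omits the box $(1,1)$. We call $\lambda\ne\emptyset$ admissible if $\xi_\lambda\neq0$. This includes all $\lambda$ with $|\lambda|\le3$.

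Our results involve two or three variables $w_\alpha$, with exponents
\[
(n_\alpha)=(\tfrac12,\tfrac12,-1),\quad(1,-1),\quad(2,-1,-1)
\]
for $\beta=1,2,4$. The range is $w_\alpha>0$ if $n_\alpha>0$, and $-1<w_\alpha<0$ otherwise. The two variables with equal exponents are ordered. With $c_1=c_2=1$ and $c_4=1/4$, let
\begin{align}
d\mu^0(w)&=c_\beta\prod_{\alpha<\alpha'}|w_\alpha-w_{\alpha'}|^{2n_\alpha n_{\alpha'}/\theta}\nonumber\\
&\qquad\times\prod_\alpha|w_\alpha|^{n_\alpha^2/\theta-1}dw_\alpha,\\
d\mu(w)&=\prod_\alpha(1+w_\alpha)^{n_\alpha(\theta-1-b)/\theta}\,d\mu^0(w),\label{mu}\\
\Phi_w(X,Y)&=\prod_{j=1}^r\prod_\alpha(1+w_\alpha x_j)^{-n_\alpha}.
\end{align}
Finally, $f(w)=4\sum_\alpha n_\alpha w_\alpha(1+w_\alpha)$ in the Dyson classes and $f(w)=\sum_\alpha n_\alpha w_\alpha$ in the others.

The main result can now be stated. \emph{In each of the ten classes, let $F\in{\cal H}_\lambda$ and $G\in{\cal H}_{\lambda'}$, with $\lambda$ and $\lambda'$ admissible. For every $\gamma$ and every $y>0$,}
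\begin{multline}
\lim_{N\to\infty}\big\langle F(S)\,G(S')^*\big\rangle_c
=\frac1{\xi_\lambda\xi_{\lambda'}}\int d\mu(w)\,e^{-y^2f(w)}\\
\times\big\langle F(O)\,G(O')^*\,\Phi_w\big(g(O),g(O')\big)\big\rangle_{O,O'} .
\label{main}
\end{multline}
\emph{The subscript $c$ denotes the covariance, and $O,O'$ are independent and uniform in ${\cal X}$.}

The perturbation enters only through the exponential. The last factor depends only on the contacts and involves no large matrix. Matrix elements of $S$ correspond to $\lambda=(1)$, for which $\xi_\lambda=1/h$. In the seven additional classes, cross sections $|S_{kl}|^2$ have components with $|\lambda|\le2$ only, so Eq.~(\ref{main}) covers them as well.

We derive Eq.~(\ref{main}) in four steps.

(a) -- \emph{Closing the leads.} Let $\xi(X,Y)=\sum_j\ln\cos^2(\phi_j/2)$. Up to an additive constant this is a multiple of $\ln|\det(X+Y)|$, and the multiple is the same on ${\cal X}$ and ${\cal X}_N$.

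We use the Selberg-type integral for Jack \cite{kadell} and Jacobi \cite{cosine} polynomials. It states that the average of $\Omega_\lambda$ over the uniform measure, reweighted by $e^{\sigma\xi}$, is
\[
(-1)^{|\lambda|}\,[-\sigma]_\lambda/[\sigma+h]_\lambda .
\]
Its derivative at $\sigma=0$ is the number $\xi_\lambda$ of Eq.~(\ref{xi}). Therefore
\begin{equation}
\xi={\rm const}+\sum_{\lambda\neq\emptyset}d_\lambda\xi_\lambda\Omega_\lambda
\label{expand}
\end{equation}
in $L^2$. In the Dyson classes $\xi$ is twice the real part of a holomorphic function, and the complex conjugate of the sum must be added. In every class it follows that
\begin{equation}
\langle F(O)\,\xi(O,S)\rangle_O=\xi_\lambda F(S),\qquad F\in{\cal H}_\lambda .
\label{funk}
\end{equation}

Next, $g(X)-g(Y)$ equals $(1+X\gamma^\dagger)^{-1}(X-Y)(1+\gamma^\dagger Y)^{-1}$, multiplied on both sides by constant invertible matrices. Since $g^{-1}$ is obtained by $\gamma\to-\gamma$, we have $g(-g(O))=-O$. Choosing $X=S_0$ and $Y=-g(O)$ thus relates $\det(S+O)$ to $\det(S_0+g(O))$. The Schur complement formula gives
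\[
\det\big({\cal U}+g(O)\oplus\Sigma\big)=\det(\Sigma+D)\,\det\big(S_0+g(O)\big).
\]
Hence $\xi(O,S)$ differs from $\xi(g(O)\oplus\Sigma,{\cal U})$ by a function of ${\cal U}$ alone plus a bounded function of $O$ alone. The first drops out of Eq.~(\ref{funk}), because $\langle F(O)\rangle_O=0$. The second contributes a constant. So
\begin{equation}
F(S)={\rm const}+\xi_\lambda^{-1}\big\langle F(O)\,\xi\big(g(O)\oplus\Sigma,{\cal U}\big)\big\rangle_O .
\label{invert}
\end{equation}

(b) -- \emph{Averaging over the cavity.} In steps (b)--(d), quantities carrying a partition $\kappa$, as well as $s$ and $h$, refer to rank $N$. The Laplacian acts on ${\cal H}_\kappa$ as $-\epsilon_\kappa$, where
\[
\epsilon_\kappa=\sum_\kappa(h+2c).
\]
Insert Eq.~(\ref{expand}) for ${\cal X}_N$ into Eq.~(\ref{invert}). The reproducing property then gives an exact formula at finite $N$:
\begin{multline}
\big\langle F(S)G(S')^*\big\rangle_c=\frac1{\xi_\lambda\xi_{\lambda'}}\sum_{\kappa\neq\emptyset}d_\kappa\xi_\kappa^2\,e^{-\tau\epsilon_\kappa}\\
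\times\big\langle F(O)G(O')^*\,\Omega_\kappa\big(g(O)\oplus\Sigma,g(O')\oplus\Sigma\big)\big\rangle .
\label{finite}
\end{multline}
The sum converges absolutely, since $\xi\in L^2$. In the Dyson classes the conjugate terms are holomorphic in $O$ and vanish at $O=0$, so their average is zero. The variables of $\Omega_\kappa$ in Eq.~(\ref{finite}) are the $r$ variables $x_j$ of the pair $g(O),g(O')$, followed by $N-r$ zeros.

(c) -- \emph{The weights.} The coefficient $\xi_\kappa$ vanishes if $\kappa$ contains a second box with $c=0$. The surviving diagrams consist of two rows and a column for $\beta=1$, a row and a column for $\beta=2$, and a row and two columns for $\beta=4$.

Let $\kappa'_j$ be the column lengths, and put
\begin{align*}
\eta&=\kappa_i-j+\theta(\kappa'_j-i),\\
e&=\kappa_i+j-2-\theta(\kappa'_j+i-2).
\end{align*}
The known norms of Jack and Jacobi polynomials \cite{norms} give $d_\kappa=1/\langle|\Omega_\kappa|^2\rangle$. Written as products over boxes, they yield
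\begin{equation}
d_\kappa\xi_\kappa^2=\mu^0_\kappa\,\frac{[\theta N]_\kappa}{[s+b]_\kappa}
\left\{\frac{[s+a]_\kappa}{[h-\theta N]_\kappa}\,Z_\kappa\right\}.
\label{weights}
\end{equation}
The braces are absent in the Dyson classes, and
\begin{align*}
\mu^0_\kappa&=\Big({\prod_\kappa}'c\Big)^2\Big/\prod_\kappa(\eta+\theta)(\eta+1),\\
Z_\kappa&=\prod_\kappa\frac{(h+2c)(h+2c+1)}{(h+c)^2}\\
&\qquad\times\frac{(h+2c-\theta)(h+2c+1-\theta)}{(h+e)(h+e+1-\theta)} .
\end{align*}
When $\kappa'_1=N$, a factor $h-\theta(2N-1)$ appears in both numerator and denominator and is to be cancelled.

Write the row lengths as $\theta Nu_\alpha$, with $n_\alpha=\theta$, and the column lengths as $-Nu_\alpha$, with $n_\alpha=-1$. Put $z_\alpha=1+u_\alpha$. By Stirling's formula, the sum with weights $\mu^0_\kappa$ tends to the integral with measure $d\mu^0(u)$. This is the limit taken in Ref.~\cite{ha}.

In each of the two ratios of brackets in Eq.~(\ref{weights}), the upper argument exceeds the lower by $\theta-1-b$, and both are $\theta N+O(1)$. Each ratio therefore tends to $\prod_\alpha z_\alpha^{n_\alpha(\theta-1-b)/\theta}$. In the Dyson classes this gives Eq.~(\ref{mu}), with $w=u$.

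In the other classes we also need $Z_\kappa$. For a single row of length $k$ the product telescopes. In terms of rising factorials,
\[
Z_{(k)}=\frac{h-1+2k}{h-1}\,\frac{(h-1)_k(h-\theta)_k}{(h)_k^2}
\to z\Big(\frac{1+z}2\Big)^{-1-\theta},
\]
because $h=2\theta N+O(1)$. The product $Z_\kappa$ is unchanged by transposition combined with $\theta\to1/\theta$ and $h\to-h/\theta$. A single column thus gives the same limit, with exponent $-1-1/\theta$.

It remains to account for pairs of lines. A second row contributes like a single row with $h\to h-2\theta$, except in the factors $(h+c)^2$. These give the correction $[(1+z_2)/2]^{-2\theta}$. The second row also lowers $e$ by $\theta$ in the first $\kappa_2$ boxes of the first row, which gives $[(z_1+z_2)/(1+z_1)]^{2\theta}$. Two columns follow by transposition.

A row and a column share one box. Its factor tends to $4/(z_\alpha+z_{\alpha'})^2$, whereas the single-line formulas count it as $4/(1+z_\alpha)^2$ and again as $4/(1+z_{\alpha'})^2$. In all three cases the correction for a pair is
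\[
\left[\frac{2(z_\alpha+z_{\alpha'})}{(1+z_\alpha)(1+z_{\alpha'})}\right]^{2n_\alpha n_{\alpha'}/\theta}.
\]
Using $\sum_\alpha n_\alpha=0$, we obtain
\[
Z_\kappa\to\prod_{\alpha<\alpha'}\Big(\frac{z_\alpha+z_{\alpha'}}2\Big)^{\frac{2n_\alpha n_{\alpha'}}\theta}
\prod_\alpha z_\alpha\Big(\frac{1+z_\alpha}2\Big)^{\frac{n_\alpha^2}\theta-1}.
\]
The measure $\mu^0$ is scale invariant, so this is exactly the factor that turns $d\mu^0(u)$ into $d\mu^0(w)$ with $w_\alpha=z_\alpha^2-1$. The two ratios of brackets supply the remaining factor in Eq.~(\ref{mu}).

(d) -- \emph{The limit.} Summing the contents along rows and columns gives $\tau\epsilon_\kappa\to y^2f(w)$ in all classes.

For $\Omega_\kappa$ we use the theorems of Okounkov and Olshanski \cite{oo}. They apply to Jack polynomials, and to Jacobi polynomials with $a\ge b\ge-1/2$, which holds throughout Table~\ref{tab}. For diagrams with finitely many rows and columns, scaled as above, they state that
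\[
\Omega_\kappa(x_1,\dots,x_r,0,\dots,0)\to\prod_{j,\alpha}(1+w_\alpha x_j)^{-n_\alpha}
\]
uniformly in the angles. The summand of Eq.~(\ref{finite}) therefore tends to the integrand of Eq.~(\ref{main}).

Three bounds justify passing to the limit in the sum. First, Eq.~(\ref{weights}) is a product of a bounded number of ratios $\Gamma(v+\delta)/\Gamma(v)$ with bounded shifts $\delta$. Each is comparable to $(1+v)^\delta$. Thus $d_\kappa\xi_\kappa^2$ is at most a constant times the $\mu$-measure of a lattice cell adjacent to $\kappa$.

Second, $\epsilon_\kappa\ge\kappa_1^2$. This gives a Gaussian cutoff at large $u$, where $\mu$ grows only as a power.

Third, $\Omega_\kappa$ is positive definite. Hence $|\Omega_\kappa|\le1$, and along a geodesic $1-{\rm Re}\,\Omega_\kappa$ is bounded by its quadratic Taylor term. By invariance that term is fixed by $\epsilon_\kappa$ and $|\kappa|$. Since $\dim{\cal X}_N$ is of order $N^2$ and only $r$ angles are non-zero, it is $O((\epsilon_\kappa+|\kappa|^2)/N^2)$. We may replace $\Omega_\kappa$ in Eq.~(\ref{finite}) by ${\rm Re}\,\Omega_\kappa-1$, or by twice this in the Dyson classes, because the added terms average to zero. The average is therefore $O(|\kappa|/N)$ for small $|\kappa|/N$. This removes the logarithmic divergence of $\mu$ at $w=0$.

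The other singularities of $\mu$ are integrable. Dominated convergence completes the derivation of Eq.~(\ref{main}).

We now examine three cases: (I) the Dyson classes, (II) ideal contacts in the other classes, and (III) barriers in class D.

(I) -- Take $\beta=1$ or 2 in the Dyson classes, $\gamma$ real and diagonal, and $F=G=S_{kl}$ with $k\neq l$. Then
\[
\Phi_w=\prod_\alpha\det\big[1+w_\alpha\big(1-g(O')g(O)^\dagger\big)\big]^{-n_\alpha}.
\]
The average over the overall phases of $O$ and $O'$ selects the term bilinear in $O'$ and $O^*$. We expand the logarithm of the determinant to second order and use $\langle|O_{kl}|^2\rangle=\theta/h$. The result is
\begin{multline}
\langle S_{kl}S'^*_{kl}\rangle=\theta\,T_kT_l\int d\mu\,e^{-y^2f}\prod_{m,\alpha}(1+w_\alpha T_m)^{-n_\alpha}\\
\times\sum_\alpha\frac{n_\alpha w_\alpha(1+w_\alpha)}{(1+w_\alpha T_k)(1+w_\alpha T_l)} .
\label{dyson}
\end{multline}
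This is the parametric form of the formula of Ref.~\cite{vwz}.

Divide the channels into two probes, and let $T_m\to0$ with the totals $T^R$ and $T^L$ fixed. The product tends to $\exp(-2x\sum_\alpha n_\alpha w_\alpha)$, where $x=(T^R+T^L)/2$, and the sum tends to $f/4$. Summing over $k$ and $l$ in opposite probes gives
\begin{equation}
\chi_\beta=xT\,\theta\int d\mu\,f\,\exp\Big(-2x\sum_\alpha n_\alpha w_\alpha-y^2f\Big),
\label{macedo}
\end{equation}
with $T=T^RT^L/(T^R+T^L)$.

To reach the variables of Ref.~\cite{macedo}, put $1+2w_\alpha=\lambda_\alpha$ for $\beta=2$. For $\beta=1$, put $1+2w_3=\lambda_3$ and
\[
1+2w_{1,2}=\lambda_1\lambda_2\pm\sqrt{(\lambda_1^2-1)(\lambda_2^2-1)}.
\]
Then $\theta\,d\mu$, $f$ and $2\sum_\alpha n_\alpha w_\alpha$ become the quantities $\mu_\beta\,d\underline\lambda$, $f_\beta$ and $g_\beta$ of that paper. Equation~(\ref{macedo}) becomes its main result, $\chi_\beta=xT\,I_\beta(x,y)$, including the prefactor.

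(II) -- For $\gamma=0$, Schur orthogonality shows that different spaces ${\cal H}_\lambda$ are uncorrelated. All observables in one admissible ${\cal H}_\lambda$ have the same normalized autocorrelator. In the seven additional classes it is
\begin{equation}
\psi_\lambda(y)=\xi_\lambda^{-2}\int d\mu(w)\,e^{-y^2f(w)}\,\langle\Omega_\lambda\Phi_w\rangle_P ,
\label{ideal}
\end{equation}
where the average is over the density (\ref{jacobi}). For $r=1$ this average is a single integral.

For $\beta=2$ (classes AIII, D and C) the average can be done for every $r$. Let $\pi_j$ be the orthonormal polynomials of the probability measure $d\varpi\propto x^a(1-x)^b\,dx$. An admissible $\lambda$ is a hook. Up to sign, $\sqrt{d_\lambda}\,\Omega_\lambda$ is the Slater determinant of $\pi_0,\dots,\pi_{r-1}$ with $\pi_j$ replaced by $\pi_\ell$, divided by the original determinant. Here $\ell=r-1+\lambda_1$ and $j=r-\lambda'_1$.

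By Andr\'eief's identity, the average is an $r\times r$ minor of the operator of multiplication by $(1+w_2x)/(1+w_1x)$. Use the basis $1$ and $(1+w_1x)x^{k}$, $0\le k\le r-2$, for the polynomials of degree below $r$. The last $r-1$ vectors are mapped onto a basis of the polynomials of degree below $r$ that vanish at $-1/w_2$. The row of $\pi_\ell$ thus has one non-zero entry, and its cofactor is proportional to $\pi_j(-1/w_2)$. Including the volumes of the two bases, we find
\begin{multline}
\langle\Omega_\lambda\Phi_w\rangle_P=\frac{w_1-w_2}{\sqrt{d_\lambda}}\,\frac{|w_2|^{r-1}}{w_1^{\,r}}\\
\times\left|\pi_j(-1/w_2)\int\frac{\pi_\ell(x)\,d\varpi(x)}{1+w_1x}\right| .
\label{hook}
\end{multline}
The sign is fixed by the positive definiteness of $\Phi_w$, which is a limit of spherical functions.

In class AIII put $M=2r+\nu$, $M_+=r+\nu$ and $M_-=r$. Rodrigues' formula turns Eq.~(\ref{hook}) into the amplitude correlator
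\begin{multline}
\psi_{(1)}=\frac{MM_+M_-}{M^2-1}\int_0^\infty\! dw_1\int_{-1}^0\! dw_2\,\frac{e^{-y^2(w_1-w_2)}}{w_1-w_2}\\
\times{}_2F_1(1+M_+,1+M_-;2+M;-w_1)\\
\times{}_2F_1(1-M_+,1-M_-;2-M;-w_2).
\end{multline}
The second series is the polynomial of degree $r-1$.

In classes D and C the $\pi_j$ are Chebyshev polynomials. Put $w_1=p^2-1$, $w_2=q^2-1$ and $v=(p-1)/(p+1)$. The only integral needed is
\[
\frac1\pi\int_0^\pi\frac{\cos\ell\phi\;d\phi}{1+w_1\sin^2(\phi/2)}=\frac{v^\ell}{p}.
\]
The two terms of $\pi_j(-1/w_2)$ combine if $q$ is extended to negative values. Let $M=2r+\nu$ again, and define
\[
{\cal I}[W]=\int_1^\infty\! dp\int_{-1}^1\! dq\;W\,\Big(\frac{1+q}{1+p}\Big)^{M}\frac{e^{-y^2(p^2-q^2)}}{p^2-q^2}.
\]

The constants follow from $h=M-1$ in class D and $h=M+1$ in class C. For $M>2$, $\sqrt{d_\lambda}$ equals $M$ for $\lambda=(1)$, $(M-1)(M+2)/2$ for $\lambda=(2)$ in class D, and $(M+1)(M-2)/2$ for $\lambda=(1,1)$ in class C. In class D we obtain
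\begin{align}
\psi_{(1)}&=\frac{4(M-1)^2}{M}\;{\cal I}\Big[\frac{p}{(1+q)^2}\Big],\label{D1}\\
\psi_{(2)}&=\frac{8M^2(M-1)}{M+2}\;{\cal I}\Big[\frac{p\,v}{(1+q)^2}\Big].\label{D2}
\end{align}
For $M=2$, where $d_\lambda=2$ and $\pi_0=1$, the same formulas result. In class C we obtain
\begin{align}
\psi_{(1)}&=\frac{4(M+1)^2}{M}\;{\cal I}\Big[\frac{q}{(1+p)^2}\Big],\label{C1}\\
\psi_{(1,1)}&=\frac{8M^2(M+1)}{M-2}\;{\cal I}\Big[\frac{q(1-q)}{(1+q)(1+p)^2}\Big],\label{C2}
\end{align}
where the last line requires $M\ge4$.

The fluctuating part of $|S_{kl}|^2$ lies in ${\cal H}_{(2)}$ in class D, and in ${\cal H}_{(1,1)}$ in class C, where $S_{kl}$ is a quaternion. Equations (\ref{D2}) and (\ref{C2}) are therefore the autocorrelators of every cross section. They are also those of the thermal conductance, for any division of the channels between two probes.

No constant has been adjusted, so the value at $y=0$ provides a check. Partial fractions and geometric series give $\frac14[(M-1)^{-1}+(M-1)^{-2}]$ for the integral in Eq.~(\ref{D1}). They give $\frac14[(M+1)^{-1}-(M+1)^{-2}]$ for that in Eq.~(\ref{C1}). In both cases $\psi_{(1)}(0)=1$.

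For a weak perturbation these two equations give
\begin{equation}
\psi_{(1)}=1-\frac{4y^2}{M\mp2}+o(y^2),
\end{equation}
with the upper sign for class D. For $M=2$ in class D the curvature diverges, and $1-\psi_{(1)}\simeq4y^2\ln(1/y)$.

For a strong perturbation, small $w$ dominates in all seven classes. There $\langle\Omega_{(1)}\Phi_w\rangle_P\simeq f\,\langle\sum_jx_j\rangle_P/d_{(1)}$, and $\langle\sum_jx_j\rangle_P=r(s+a)/h$. The Jack norm of a power sum gives $\sum_{|\kappa|=k}\mu^0_\kappa=1/(\theta k)$, so the image of $\mu^0$ under $f$ is $df/(\theta f)$. Hence
\begin{equation}
\psi_{(1)}\simeq\frac{h\,r(s+a)}{\theta\,d_{(1)}\,y^2},\qquad y\to\infty .
\end{equation}
The Lorentzian-like tail of Ref.~\cite{macedo} thus persists. In the three chiral classes its coefficient is
\[
\frac{\theta M(M^2-\nu^2)}{4(M-1)(\theta M+1)},
\]
which depends on the topological index.

(III) -- In class D with ideal contacts, the correlators do not depend on $\det S$. Barriers change this. Take $M=2$ and $\gamma={\rm diag}(\tanh\zeta_1,\tanh\zeta_2)$. The maps $g$ compose by adding the $\zeta_k$. For $\zeta_1=\zeta_2$ the map fixes every reflection and acts on rotations as a M\"obius map of the circle. For $\zeta_1=-\zeta_2$ the roles are exchanged. On either component, $g$ is therefore $e^{i\phi}\mapsto(\rho+e^{i\phi})/(1+\rho e^{i\phi})$, with
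\[
\rho=\tanh\tfrac12(\zeta_1+\zeta_2\det S).
\]
Equation~(\ref{hook}) gives $\psi_{(k)}=2k^2\,{\cal I}[p\,v^{k-1}/(1+q)^2]$. Expanding the M\"obius map in harmonics and summing over $k$, we find
\begin{equation}
\langle{\rm Tr}\,SS'^T\rangle_c=4(1-\rho^2)^2\;{\cal I}\Big[\frac{p\,(1+\rho^2v)}{(1+q)^2(1-\rho^2v)^3}\Big].
\end{equation}
In the topological phase, $\det S=-1$, equal barriers give $\rho=0$. The entire line shape is then that of an ideal contact, however opaque the barriers are.

Some limits of these results should be kept in mind. They are derived for the circular model. Agreement with the Hamiltonian model is shown by Eqs.~(\ref{dyson}) and (\ref{macedo}) for classes AI and A, and is not proved here for the others. In the seven additional classes the energy is zero, and finite energy remains open. In those classes we have also left the contact factor as a finite-dimensional integral for $\beta=1,4$ and for general barriers.

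In conclusion, we have extended the parametric S-matrix autocorrelator to all ten symmetry classes, with arbitrary contacts. Recovering $S$ from a closed system separates the effect of the perturbation from that of the leads. In chiral and superconducting cavities this gives both amplitude and cross-section correlations for few channels, where an expansion in the inverse channel number does not apply. The predictions could be tested in microwave networks with chiral symmetry, or through the gate-voltage dependence of thermal transport in superconducting quantum dots.

\end{document}
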